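\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DD}{\mathcal D}
\newcommand{\Db}{\mathcal D^{\rm b}}
\newcommand{\CA}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathbf X}
\newcommand{\Z}{\mathbf Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\wt}{\widetilde}
\newcommand{\op}{{\rm op}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\gl}{\operatorname{gl.dim}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
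\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\mathbf R\!\operatorname{Hom}}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\renewcommand{\mod}{\operatorname{mod}}

\begin{document}
\title[Non-liftable $n$-representation-finite algebras]{$n$-representation-finite algebras which do not lift to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in contrast with Gabriel's theorem, the classification of $n$-representation-finite algebras depends on the characteristic. For every odd prime $p$ we construct a fractionally Calabi-Yau algebra in characteristic $p$, of Calabi-Yau dimension less than $3$ and global dimension at most $4$, which lifts to no noetherian local ring in which $p\neq0$. This gives $n$-representation-finite algebras with the same property for all $n\ge p^2+p$. The algebras are tensor products twisted by a dihedral group acting on an elliptic curve, and the obstruction to lifting is the trace of an almost split sequence.
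\end{abstract}
\maketitle

Over an algebraically closed field, the representation-finite hereditary algebras are classified by Dynkin quivers \cite{G}, and the list does not depend on the characteristic. More generally, every representation-finite algebra over such a field has a multiplicative basis \cite{BGRS}, so it is the reduction of an algebra in characteristic zero.

In higher Auslander-Reiten theory, the place of Dynkin quivers is taken by $n$-representation-finite algebras. Herschend and Iyama proved that ring-indecomposable ones are twisted fractionally Calabi-Yau (CY) \cite{HI}. The CY property has since been related to periodicity of trivial extensions \cite{CDIM} and to higher Auslander algebras \cite{CIM}. The standard examples, such as tensor products of Dynkin quivers \cite{HI} and the algebras of type $A$ \cite{IO1}, are given by combinatorial data which make sense over any field. The purpose of this paper is to show that no classification of that kind can be complete. Each odd characteristic has $n$-representation-finite algebras which do not come from characteristic zero.

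\begin{definition}
Let $\Lambda$ be a finite dimensional algebra of finite global dimension, and let $\nu:=-\Lotimes_\Lambda D\Lambda$ be the Serre functor of $\Db(\mod\Lambda)$.
\begin{itemize}
\item[(a)] $\Lambda$ is \emph{$n$-representation-finite} if $\gl\Lambda\le n$ and $\Lambda$ has an $n$-cluster tilting module \cite{IO1}.
\item[(b)] For $\ell>0$, the algebra $\Lambda$ is \emph{$\frac m\ell$-CY} if $\nu^\ell\simeq[m]$ as functors. It is \emph{twisted $\frac m\ell$-CY} if this holds up to an automorphism of $\Lambda$ \cite{HI}. The symbol $\frac m\ell$ records the pair $(m,\ell)$, and its value is the \emph{CY dimension}.
\end{itemize}
\end{definition}

We pass from (b) to (a) by a theorem of Chan, Iyama and Marczinzik \cite[Section 3.2]{CIM}. The \emph{replicated algebra} $\Lambda^{(i)}$ is the algebra of lower triangular matrices of size $i+1$ with $\Lambda$ on the diagonal, $D\Lambda$ just below it, and zero elsewhere.

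\begin{proposition}\label{replicated}
Let $\Lambda$ be twisted $\frac m\ell$-CY of finite global dimension, where $\ell\ge2$ and $m\ge1$. Then $\Lambda^{(\ell-2)}$ is $(m+\ell-2)$-representation-finite.
\end{proposition}

From now on $K$ is an algebraically closed field, $\otimes$ means $\otimes_K$, and $D=\Hom_K(-,K)$. Modules are finitely generated right modules, and $gf$ means first $f$, then $g$. We call a finite dimensional $K$-algebra \emph{acyclic} if it is basic and its quiver has no oriented cycles. Such an algebra has finite global dimension.

\begin{definition}
Let $A$ be a commutative noetherian local ring with residue field $K$. A \emph{lift} of a finite dimensional $K$-algebra $\Lambda$ to $A$ is an $A$-algebra $\wt\Lambda$, free of finite rank over $A$, such that $K\otimes_A\wt\Lambda\simeq\Lambda$. When $K$ has characteristic $p>0$, we say that $\Lambda$ is \emph{confined to characteristic $p$} if $p=0$ in every such ring $A$ to which $\Lambda$ lifts.
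\end{definition}

No homological condition is imposed on $\wt\Lambda$. An algebra confined to characteristic $p$ lifts neither to the Witt vectors $W_2(K)$ of length two, nor to any discrete valuation ring of characteristic zero, however ramified.

\section{Main results}

In this section $K$ has characteristic $p>0$. We begin with fractionally CY algebras.

\begin{theorem}\label{main1}
Let $p$ be odd. There exists a ring-indecomposable acyclic $K$-algebra $\Lambda_p$ with $6(p+1)$ simple modules and the following properties.
\begin{itemize}
\item[(a)] $\Lambda_p$ is $\frac{3p-1}{p+1}$-CY and $\gl\Lambda_p\le4$.
\item[(b)] $\Lambda_p$ is confined to characteristic $p$.
\end{itemize}
\end{theorem}

In particular, the CY dimension and the global dimension are bounded independently of $p$. From these algebras we obtain our second result.

\begin{theorem}\label{main2}
Let $p$ be odd, and let $n=4p-2+ip+j(p-1)$ for integers $i,j\ge0$. Then there exists an $n$-representation-finite $K$-algebra which is confined to characteristic $p$. In particular, such algebras exist for every $n\ge p^2+p$.
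\end{theorem}

The obstruction cannot be removed by tilting, nor by a small change of the structure constants.

\begin{corollary}\label{stable}
Let $\Lambda$ be one of the algebras in Theorems \ref{main1} and \ref{main2}.
\begin{itemize}
\item[(a)] Every algebra derived equivalent to $\Lambda$ is confined to characteristic $p$.
\item[(b)] In the $W(K)$-scheme of algebra structures on a free module of rank $\dim_K\Lambda$, the function $p$ vanishes on an open neighbourhood of any point representing $\Lambda$.
\end{itemize}
\end{corollary}

Some lower bound on $n$ is necessary, by the following easy application of deformation theory.

\begin{proposition}\label{small n}
For $n\le2$, every $n$-representation-finite $K$-algebra has a lift to $W(K)$ whose generic fibre is $n$-representation-finite.
\end{proposition}

\begin{remark}
\begin{itemize}
\item[(a)] Non-liftable CY threefolds are known in certain characteristics \cite{Hi,CS,BCCO}. We are not aware of an earlier example among fractionally CY algebras of finite global dimension. The idea of producing pathologies from a free action of a group of order divisible by $p$ is due to Igusa \cite{Ig} and Serre \cite{S}. In our setting the quotient must also have a tilting object, and all lifts of the algebra must be excluded, not only those of geometric origin.
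\item[(b)] Recent results on CY categories in characteristic $p$ assume Hodge-to-de Rham degeneration \cite[Theorem 1.2]{BGW}, which is usually deduced from a lift to $W_2(K)$. By Theorem \ref{main1}, such a lift need not exist for a fractionally CY algebra, however large $p$ is compared with its CY dimension and global dimension.
\item[(c)] Our construction does not cover $p=2$, and we do not know the answer to the following question.
\begin{itemize}
\item[$\bullet$] Does every $3$-representation-finite algebra lift to characteristic zero?
\end{itemize}
\item[(d)] We have not been able to decide whether every twisted fractionally CY algebra of finite global dimension is fractionally CY \cite[Remark 1.6(b)]{HI}. By \cite{CDIM}, this is the periodicity conjecture for trivial extensions. For general algebras that conjecture was disproved by Enomoto \cite{En}. Our results show that lifting alone cannot reduce the question to characteristic zero.
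\end{itemize}
\end{remark}

\section{Twisted tensor products and an obstruction to lifting}\label{tools}

This section states the two results on which Theorem \ref{main1} rests. Assume that the characteristic of $K$ is not $2$.

Let $E$ be an elliptic curve over $K$, and let $N\subset E(K)$ be a finite subgroup of odd order. The order of $N$ may be divisible by the characteristic. The group
\[G:=N\rtimes\langle\iota\rangle\]
acts on $E$, with $N$ acting by translations and $\iota$ by $-1$. We call the elements of $G\setminus N$ \emph{reflections}. The only non-trivial character of $G$ is the sign character $\sgn$, and $\omega_E\simeq\OO_E\otimes\sgn$ as $G$-equivariant sheaves.

Let $G'\subset G$ be a subgroup containing a reflection. Since $G'\cap N$ acts freely, $G'$-equivariant sheaves on $E$ are the same as $\{\pm1\}$-equivariant sheaves on the elliptic curve $E/(G'\cap N)$, with a suitable origin. Thus the category $\coh^{G'}E$ of equivariant coherent sheaves is the category of coherent sheaves on a weighted projective line of type $(2,2,2,2)$ \cite[Example 5.8]{GL}. It is hereditary, and its derived category has Serre functor $-\otimes_{\OO_E}\omega_E[1]$. It has a tilting bundle, a direct sum of six line bundles, whose endomorphism algebra is a canonical algebra of type $(2,2,2,2)$ \cite{GL}.

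\begin{definition}
Let $C$ be a ring-indecomposable acyclic algebra. An action of $G$ on $C$ by algebra automorphisms is \emph{admissible} if it permutes a complete set $\{e_v\}_{v\in I}$ of primitive orthogonal idempotents, and the stabilizer $G_v$ of each $v\in I$ contains a reflection. We then denote by $\CA=\CA(E,G,C)$ the category of $G$-equivariant coherent right $\OO_E\otimes C$-modules.
\end{definition}

For the trivial action on $C$, the next theorem concerns the ordinary tensor product of $C$ with a canonical algebra, as in \cite[Proposition 1.4]{HI}.

\begin{theorem}\label{product}
Let $C$ be an $\frac m\ell$-CY algebra with an admissible action of $G$, and let $r$ be the number of $G$-orbits in $I$. Then $\Db(\CA)$ has a tilting object whose endomorphism algebra $\Lambda$ satisfies the following.
\begin{itemize}
\item[(a)] $\Lambda$ is ring-indecomposable and acyclic, with $6r$ simple modules.
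\item[(b)] $\Lambda$ is $\frac{2m+2\ell}{2\ell}$-CY.
\item[(c)] $\gl\Lambda\le\gl C+2$.
\end{itemize}
\end{theorem}

The obstruction to lifting can be stated without geometry. We call a $\Gamma'$-$\Gamma$-bimodule $Q$ a \emph{tilting bimodule} if it is a tilting $\Gamma$-module of finite projective dimension and $\Gamma'\to\End_\Gamma(Q)$ is bijective. Then $Q$ is a two-sided tilting complex, so $Q\Lotimes_\Gamma-$ gives equivalences of derived categories of left modules and of bimodules \cite{R1}.

\begin{theorem}\label{obstruction}
Let $f_1,\ldots,f_4$ be orthogonal idempotents of a finite dimensional $K$-algebra $\Lambda$, and put $\Gamma_i:=f_i\Lambda f_i$ and $M_{ji}:=f_j\Lambda f_i$. Assume that each $\Gamma_i$ is acyclic and that $\HH^1(\Gamma_1)=0$. Assume also that there is a non-split exact sequence
\begin{equation}\label{sequence}
0\to H\to M_{21}\to Q\to0
\end{equation}
of $\Gamma_2$-$\Gamma_1$-bimodules satisfying the following conditions.
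\begin{itemize}
\item[(i)] $Q$ and $M_{32}$ are tilting bimodules, and $Q\Lotimes_{\Gamma_1}D\Gamma_1\simeq H[1]$ in the derived category of bimodules.
\item[(ii)] $M_{32}H=0$, and multiplication induces an isomorphism $M_{32}\Lotimes_{\Gamma_2}Q\simeq M_{31}$.
\item[(iii)] Multiplication induces an isomorphism $M_{42}\Lotimes_{\Gamma_2}H\simeq M_{41}$.
\end{itemize}
Let $s$ be an integer which annihilates the cokernel of
\[-\Lotimes_{\Gamma_4}M_{41}:K_0(\Gamma_4)\to K_0(\Gamma_1).\]
If $\Lambda$ lifts to $A$, then $s=0$ in $A$.
\end{theorem}

By (i), the class of \eqref{sequence} is a trace on $\Gamma_1$. Condition (ii) makes this trace persist in every lift of $\Lambda$, and (iii) forces it to be annihilated by $s$.

\section{Examples}

\subsection{Binary forms}
Let $U:=Kx\oplus Ky$, and let $S:=K[x,y]$ be its symmetric algebra. Let $Z$ be a set of $d\ge4$ one-dimensional subspaces of $U$, and put $a:=d-2$. For $z\in Z$, the graded ring $S/zS$ has components $(U/z)^{\otimes i}$.

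We define an algebra $C_Z$ with primitive idempotents $e_v$ for $v\in I:=\{1,\ldots,a\}\sqcup Z$ by
\[e_jC_Ze_i:=S_{j-i}\quad(1\le i\le j\le a),\qquad
e_zC_Ze_i:=(U/z)^{\otimes(a+1-i)},\qquad e_zC_Ze_z:=K.\]
All other components are zero, and the multiplication is induced by that of $S$. This algebra is ring-indecomposable and acyclic. Every subgroup of ${\rm GL}(U)$ preserving $Z$ acts on it.

The following facts are due to Buchweitz, Iyama and Yamaura \cite[Theorems 1.4 and 2.1]{BIY}.

\begin{proposition}\label{binary}
We have $\gl C_Z\le2$, and $C_Z$ is $\frac{2d-4}{d}$-CY. If $d$ is even, then $C_Z$ is $\frac{d-2}{d/2}$-CY.
\end{proposition}

\begin{proof}
Put $P_v:=e_vC_Z$, and $P_i:=0$ for $i\le0$. The simple modules at $j$ and at $z$ have projective resolutions $P_{j-2}\to P_{j-1}^{\oplus2}\to P_j$ and $P_{a-1}\to P_a\to P_z$. Thus $\gl C_Z\le2$.

Let $f$ be the product of generators of the lines $z\in Z$. Then $R:=S/(f)$ is a reduced Gorenstein ring of dimension one with $a$-invariant $a$. By \cite{BIY}, the stable category $\underline{\rm CM}^{\Z}R$ has the tilting object $\bigoplus_{i=1}^{a+1}R(i)_{\ge0}$, with endomorphism algebra $C_Z$. Here $R(a+1)_{\ge0}$ splits into $d$ summands indexed by $Z$. Hence $\Db(\mod C_Z)\simeq\underline{\rm CM}^{\Z}R$. The Serre functor of this category is the degree shift $(a)$ \cite{AR}, and $(d)\simeq[2]$ \cite{Ei}. Therefore $\nu^d\simeq[2a]$, and $\nu^{d/2}\simeq[a]$ if $d$ is even.
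\end{proof}

\subsection{Dihedral groups of order prime to the characteristic}
Let $N$ be cyclic of odd order $d\ge5$ invertible in $K$, and let $\zeta$ be a primitive $d$-th root of unity. Let a generator of $N$ act on $U$ by $x\mapsto\zeta x$, $y\mapsto\zeta^{-1}y$, and let $\iota$ exchange $x$ and $y$. The lines $K(x-\zeta^jy)$ form a single orbit $Z$, and $\iota$ fixes $K(x-y)$. So the action on $C_Z$ is admissible, and Theorem \ref{product} gives a fractionally CY algebra of dimension $3-\frac4d$ with $6(d-1)$ simple modules.

Here $U$ is a simple $G$-module. The next example uses a $G$-stable line without a $G$-stable complement.

\subsection{The algebras $\Lambda_p$}\label{example}
Let $K$ have odd characteristic $p$, and let $E$ be an ordinary elliptic curve. Then $N:=E(K)[p]$ is cyclic of order $p$, with a generator $t$. Let $G$ act on $U$ by
\[t:\ x\mapsto x+y,\quad y\mapsto y,\qquad\qquad\iota:\ x\mapsto-x,\quad y\mapsto y.\]
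Let $Z$ be the set of all $p+1$ lines of $U$ defined over $\mathbf F_p$, so that $a=p-1\ge2$. There are two orbits in $Z$. One consists of $\infty:=Ky$. The other is the orbit of $o:=Kx$, whose stabilizer is $\langle\iota\rangle$. Thus the action on $C_Z$ is admissible, with $p+1$ orbits in $I$. We define $\Lambda_p$ to be the algebra given by Theorem \ref{product}.

Write $\coh\XX:=\coh^GE$ and $\coh\XX':=\coh^{\langle\iota\rangle}E$. Restriction and induction are the functors $\pi^*$ and $\pi_*$ of a covering $\pi:\XX'\to\XX$ of degree $p$. The algebra $\Lambda_p$ is glued from $p+1$ canonical algebras according to the following diagram, in which $\XX$ occurs $p-1$ times in the middle row.
\[\xymatrix@R0.15cm@C1.1cm{
&&&&\XX\\
\XX\ar@{=}[r]^{U}&\XX\ar@{=}[r]^{U}&\cdots\ar@{=}[r]^{U}&\XX\ar@{-}[ru]^{U/\infty}\ar@{-}[rd]_{\pi}\\
&&&&\XX'}\]
The $G$-module $Ky$ is trivial and $U/\infty\simeq\sgn$. So there is an exact sequence
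\begin{equation}\label{AR}
0\to\OO_E\to\OO_E\otimes U\to\omega_E\to0
\end{equation}
in $\coh\XX$. Since $H^0(E,\OO_E)=K$, a splitting would come from a $G$-stable complement of $Ky$ in $U$, and there is none. Hence \eqref{AR} does not split; it is the almost split sequence ending at $\omega_E$. Its pull-back along $\pi$ does split, because $U=Ky\oplus Kx$ over $\langle\iota\rangle$. This is what confines $\Lambda_p$ to characteristic $p$.

\section{Proofs of the results}

We first collect some standard facts on lifting. Let $A$ be an artinian local ring with maximal ideal $\mm$ and residue field $K$. The \emph{reduction} of a complex over $A$ is its image under $K\Lotimes_A-$.

\begin{lemma}\label{lifting}
Let $\wt\Gamma$ be a lift to $A$ of a finite dimensional $K$-algebra $\Gamma$.
\begin{itemize}
\item[(a)] If $\gl\Gamma<\infty$, then every $\wt\Gamma$-module which is free over $A$ has finite projective dimension.
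\item[(b)] Let $X$ be a perfect complex over $A$ whose reduction has cohomology only in degree $i$. Then $X\simeq H^i(X)[-i]$, and $H^i(X)$ is free over $A$. In particular, a morphism of perfect complexes over $A$ is invertible if its reduction is.
\item[(c)] Let $\wt H$ and $\wt H'$ be $\wt\Gamma$-modules which are free over $A$ and have the same reduction $H$. If $\Ext^1_\Gamma(H,H)=0$, then $\wt H\simeq\wt H'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A minimal projective resolution reduces to a minimal projective resolution.

(b) Represent $X$ by a bounded complex of free modules whose differentials have entries in $\mm$.

(c) We have $\Ext^1_{\wt\Gamma}(\wt H,H)\simeq\Ext^1_\Gamma(H,H)=0$, and $\mm\wt H'$ has a finite filtration with factors isomorphic to $H$. So the map $\wt H\to H$ lifts to $\wt H'$. The lifted map is invertible by (b).
\end{proof}

The next two lemmas concern weighted projective lines.

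\begin{lemma}\label{rigid}
If $\Gamma$ is a canonical algebra of type $(2,2,2,2)$, then $\HH^1(\Gamma)=0$.
\end{lemma}

\begin{proof}
Up to an inner derivation, any derivation $\delta$ vanishes on the vertices. It then multiplies each arrow by a scalar. The four paths of length two are pairwise linearly independent eigenvectors of $\delta$ in a two-dimensional space, so their eigenvalues coincide. Hence $\delta$ is the commutator with a linear combination of the vertices.
\end{proof}

\begin{lemma}\label{composition}
Let $T$ and $T'$ be tilting bundles in $\coh^GE$. Let $F\in\coh^GE$, and let $V$ be a finite dimensional $G$-module. If $\Ext^1(T',F)=0$ and $\Ext^1(T,T'\otimes V)=0$, then $g\otimes h\mapsto(g\otimes1_V)h$ induces an isomorphism
\[\Hom(T',F)\Lotimes_{\End(T')}\Hom(T,T'\otimes V)\simeq\Hom(T,F\otimes V).\]
\end{lemma}

\begin{proof}
Since $\RHom(T',F)$ is a module, a finite projective resolution of it comes from an exact sequence $0\to T'_k\to\cdots\to T'_0\to F\to0$ with $T'_i\in\add T'$. The left hand side is computed by the complex $\Hom(T,T'_\bullet\otimes V)$. As $\Ext^1(T,T'_i\otimes V)=0$ for all $i$, this complex is a resolution of $\Hom(T,F\otimes V)$.
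\end{proof}

\subsection{Proof of Theorem \ref{product}}\label{construction}

Let $q:E\to Y:=E/G\simeq\mathbf P^1$ be the quotient map, and put $L:=q^*\OO_Y(1)$. The functor $(q_*-)^G$ is exact on $G$-equivariant sheaves, because $N$ acts freely and $2$ is invertible in $K$. The same holds for every subgroup of $G$.

(a) We glue tilting bundles on the weighted projective lines after twisting by an ample line bundle. This is a familiar device; compare \cite{El,LO}.

The relation $e_wCe_v\neq0$ generates a $G$-invariant partial order $v\le w$ on $I$. Distinct elements of an orbit are incomparable. Sorting the orbits by height, we choose representatives $v_1,\ldots,v_r$ such that $e_wCe_v=0$ whenever $v\in Gv_i$, $w\in Gv_j$ and $i>j$.

For $v\in I$, consider the exact functor
\[\Phi_v:\coh^{G_v}E\to\CA,\qquad\Phi_v(F):=\Ind_{G_v}^G(F\otimes e_vC).\]
It is left adjoint to the exact functor $M\mapsto Me_v$, so
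\begin{equation}\label{adjunction}
\Hom_{\Db(\CA)}(\Phi_vF,M[k])\simeq\Hom_{\Db(\coh^{G_v}E)}(F,Me_v[k])
\end{equation}
for all $k$. Moreover $(\Phi_{v_j}F)e_{v_i}$ is zero if $i>j$, and is $F$ if $i=j$.

Let $W_i$ be the canonical tilting bundle in $\coh^{G_{v_i}}E$. For a sufficiently large integer $h$, put
\[T_{v_i}:=W_i\otimes_{\OO_E}L^{ih},\qquad T:=\bigoplus_{i=1}^r\Phi_{v_i}T_{v_i},\qquad\Lambda:=\End_{\CA}(T).\]
By \eqref{adjunction}, the complex $\RHom(\Phi_{v_i}T_{v_i},\Phi_{v_j}T_{v_j})$ vanishes if $i>j$ and is $\End(W_i)$ if $i=j$. If $i<j$, it is
\[\RHom\bigl(W_i,\ (\Phi_{v_j}W_j)e_{v_i}\otimes_{\OO_E}L^{(j-i)h}\bigr),\]
which is concentrated in degree zero by Serre vanishing on $Y$. Thus $\Hom(T,T[k])=0$ for $k\neq0$.

The thick subcategory generated by $T$ contains the image of each $\Phi_{v_i}$. Let $M\in\Db(\CA)$ satisfy $Me_{v_j}=0$ for all $j>i$. Then the cone $M'$ of the counit $\Phi_{v_i}(Me_{v_i})\to M$ satisfies $M'e_{v_j}=0$ for all $j\ge i$. By induction on $i$, the object $T$ generates $\Db(\CA)$. Hence $T$ is a tilting object.

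The algebra $\Lambda$ is block triangular with $r$ canonical algebras on the diagonal. So it is acyclic with $6r$ simple modules, and $\Db(\CA)\simeq\Db(\mod\Lambda)$ \cite{Ke}. For $i<j$ and $h$ large, the corresponding block is non-zero whenever $(\Phi_{v_j}W_j)e_{v_i}\neq0$. Since $C$ is ring-indecomposable, so is $\Lambda$.

(b) The category $\CA$ is the category of coherent modules over the sheaf of skew group algebras $q_*(\OO_E\otimes C)*G$ on $Y$. Its local $\Hom$ functor is $(q_*\sHom_{\OO_E\otimes C}(-,-))^G$. By exactness of $(q_*-)^G$, an object which is locally projective over $\OO_E\otimes C$ is also locally projective over this sheaf of algebras.

Every object of $\CA$ is a quotient of a locally projective one, induced from the trivial subgroup. Since $\OO_E\otimes C$ has locally finite global dimension, every object of $\Db(\CA)$ is represented by a bounded complex of locally projective objects. For two such complexes $M$ and $M'$ we have
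\begin{equation}\label{local-global}
\RHom_{\CA}(M,M')\simeq\mathbf R\Gamma\bigl(Y,(q_*\sHom_{\OO_E\otimes C}(M,M'))^G\bigr).
\end{equation}
There is also a canonical, hence equivariant, isomorphism
\[\sHom_{\OO_E\otimes C}(M',M\otimes_CDC)\simeq\sHom_{\OO_E}\bigl(\sHom_{\OO_E\otimes C}(M,M'),\OO_E\bigr).\]
Together with Serre duality in $\coh^GE$, these show that the Serre functor of $\Db(\CA)$ is
\[\Sigma:=(-\Lotimes_CDC)\otimes_{\OO_E}\omega_E[1].\]

Choose a finite $G$-equivariant resolution $P\to DC$ whose terms are projective $C$-bimodules. One is obtained by iterating the functorial cover $C\otimes B\otimes C\to B$ and truncating. Since $C$ is $\frac m\ell$-CY, \cite[Proposition 4.3(b)]{HI} shows that $P^{\otimes_C\ell}$ has cohomology only in degree $-m$, and that this cohomology $B$ is isomorphic to $C$ as a bimodule. By truncation, $P^{\otimes_C\ell}$ is quasi-isomorphic to $B[m]$ as a complex of equivariant bimodules.

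Identify the bimodule $B$ with $C$. Each $g\in G$ sends $1\in B$ to a central unit $\chi(g)$. The centre of $C$ is $K$, so $\chi$ is a character of $G$, and $B\simeq C\otimes\chi$ equivariantly. Thus
\[\Sigma^\ell\simeq-\otimes(\chi\cdot\sgn^\ell)\,[m+\ell].\]
Every character of $G$ has order at most two, so $\Sigma^{2\ell}\simeq[2m+2\ell]$.

(c) As $\gl\Lambda$ is finite, it is the largest $k$ for which
\[\Ext^k_\Lambda(D\Lambda,\Lambda)\simeq\Ext^{k-1}_{\CA}\bigl((T\otimes_CDC)\otimes_{\OO_E}\omega_E,\,T\bigr)\]
is non-zero. Locally on $E$, the first argument on the right is the tensor product of $\OO_E$ with a $C$-module. It therefore has a locally projective resolution of length at most $\gl C$. Since $Y$ is a curve, \eqref{local-global} gives $k-1\le\gl C+1$.
\qed

\subsection{Proof of Theorem \ref{obstruction}}

Let $\wt\Lambda$ be a lift to $A$. By Krull's intersection theorem, we may assume that $A$ is artinian. Lift the $f_i$ to orthogonal idempotents of $\wt\Lambda$, and define $\wt\Gamma_i$ and $\wt M_{ji}$ accordingly. These are free over $A$ and reduce to $\Gamma_i$ and $M_{ji}$. Put $\wt D:=\Hom_A(\wt\Gamma_1,A)$. All bimodules below are central over $A$. By Lemma \ref{lifting}(a), the derived tensor products and one-sided derived $\Hom$ complexes which we form are perfect over $A$ and commute with reduction.

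\medskip
(1) \emph{The sequence \eqref{sequence} lifts.}

By (i) and (ii), we have
\[\RHom_{\Gamma_3^{\op}}(M_{32},M_{31})\simeq\RHom_{\Gamma_3^{\op}}(M_{32},M_{32}\Lotimes_{\Gamma_2}Q)\simeq Q.\]
Under this isomorphism, the map $M_{21}\to Q$ sends an element to right multiplication by it. By Lemma \ref{lifting}(b), the bimodule
\[\wt Q:=\Hom_{\wt\Gamma_3^{\op}}(\wt M_{32},\wt M_{31})\]
is free over $A$ and reduces to $Q$. Right multiplication gives a bimodule map $\wt M_{21}\to\wt Q$, which is surjective by Nakayama's lemma. Its kernel $\wt H$ is free over $A$ and reduces to $H$. We obtain a triangle
\begin{equation}\label{triangle}
\wt H\to\wt M_{21}\to\wt Q\xrightarrow{\ \varepsilon\ }\wt H[1]
\end{equation}
in the derived category of $\wt\Gamma_2$-$\wt\Gamma_1$-bimodules. The reduction of $\varepsilon$ is non-zero, since \eqref{sequence} does not split.

\medskip
(2) \emph{The morphism $\varepsilon$ comes from a trace on $\wt\Gamma_1$.}

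By (i), the bimodule $H$ is a two-sided tilting complex. Hence its group of bimodule self-extensions in degree one is $\HH^1(\Gamma_1)=0$. By (i) and Lemma \ref{lifting}(b), the complex $\wt Q\Lotimes_{\wt\Gamma_1}\wt D[-1]$ is a bimodule which is free over $A$ and reduces to $H$. Lemma \ref{lifting}(c) therefore gives an isomorphism
\[\wt H[1]\simeq\wt Q\Lotimes_{\wt\Gamma_1}\wt D,\]
which we use as an identification.

The unit $\wt D\to\RHom_{\wt\Gamma_2^{\op}}(\wt Q,\wt Q\Lotimes_{\wt\Gamma_1}\wt D)$ is invertible, because its reduction is. By adjunction, $\varepsilon=\wt Q\Lotimes_{\wt\Gamma_1}\eta$ for a morphism $\eta:\wt\Gamma_1\to\wt D$ in the derived category of bimodules. Both objects lie in degree zero, so $\eta$ is an ordinary bimodule map. Thus $\lambda:=\eta(1)$ is an $A$-linear map $\wt\Gamma_1\to A$ which vanishes on commutators.

The reduction of $\lambda$ is non-zero by (1). Since $\Gamma_1$ is acyclic, it is spanned by primitive idempotents and commutators. So $\lambda(e)$ is a unit of $A$ for some primitive idempotent $e$ of $\wt\Gamma_1$. Reduction identifies the Grothendieck groups of projective modules over $\wt\Gamma_1$ and $\Gamma_1$. We obtain a homomorphism
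\[\lambda_*:K_0(\Gamma_1)\simeq K_0(\wt\Gamma_1)\to A,\qquad[e\wt\Gamma_1]\mapsto\lambda(e),\]
whose image contains a unit.

\medskip
(3) \emph{Let $X$ be a perfect complex of $\wt\Gamma_1$-modules such that $X\Lotimes_{\wt\Gamma_1}\eta=0$. Then $\lambda_*[X]=0$.}

Evaluation at $1$ is a map $\wt D\to A$ which takes the same value on $\gamma\phi$ and $\phi\gamma$ for $\gamma\in\wt\Gamma_1$ and $\phi\in\wt D$. Composing it with the Hattori-Stallings trace gives, for each projective module $P$, a map
\[{\rm tr}_P:\Hom_{\wt\Gamma_1}(P,P\otimes_{\wt\Gamma_1}\wt D)\to A.\]
For $u:P'\to P$ and $g:P\to P'\otimes_{\wt\Gamma_1}\wt D$ we have ${\rm tr}_P((u\otimes1)g)={\rm tr}_{P'}(gu)$. Moreover ${\rm tr}_P(P\otimes_{\wt\Gamma_1}\eta)=\lambda_*[P]$.

Represent $X$ by a bounded complex of projective modules. By the first formula, $\sum_i(-1)^i{\rm tr}_{X^i}$ vanishes on null-homotopic maps $X\to X\otimes_{\wt\Gamma_1}\wt D$. By the second, its value on $X\otimes_{\wt\Gamma_1}\eta$ is $\lambda_*[X]$. This proves the claim.

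\medskip
(4) \emph{The homomorphism $\lambda_*$ is annihilated by $s$.}

By (iii) and Lemma \ref{lifting}(b), the composition
\[\wt M_{42}\Lotimes_{\wt\Gamma_2}\wt H\to\wt M_{42}\Lotimes_{\wt\Gamma_2}\wt M_{21}\to\wt M_{41}\]
is invertible. So the first morphism is a split monomorphism, and \eqref{triangle} gives $\wt M_{42}\Lotimes_{\wt\Gamma_2}\varepsilon=0$. Therefore (3) applies to $X:=e\wt M_{42}\Lotimes_{\wt\Gamma_2}\wt Q$ for every idempotent $e$ of $\wt\Gamma_4$.

By (i) and (iii), the reduction of $X$ is $\nu^{-1}(eM_{41})[1]$. The classes of the modules $eM_{41}$ generate a subgroup containing $sK_0(\Gamma_1)$, and $\nu^{-1}[1]$ acts on $K_0(\Gamma_1)$ by an automorphism. Thus $s\lambda_*=0$. Since the image of $\lambda_*$ contains a unit, $s=0$ in $A$.
\qed

\subsection{Proof of Theorem \ref{main1}}

We use the notation of Sections \ref{example} and \ref{construction}. Since $d=p+1$ is even, $C_Z$ is $\frac{p-1}{(p+1)/2}$-CY with $\gl C_Z\le2$ by Proposition \ref{binary}. Theorem \ref{product} now gives all the assertions except (b).

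For (b) we apply Theorem \ref{obstruction}. Let $f_1,f_2,f_3,f_4$ be the idempotents of $\Lambda_p$ corresponding to the summands $\Phi_vT_v$ for $v=a-1,\ a,\ \infty,\ o$, respectively. Each $\Gamma_i$ is a canonical algebra of type $(2,2,2,2)$, and $\HH^1(\Gamma_1)=0$ by Lemma \ref{rigid}. By \eqref{adjunction}, with $\Hom$ taken in $\coh\XX$, we have $M_{21}=\Hom(T_{a-1},T_a\otimes U)$ and
\begin{align*}
M_{32}&=\Hom(T_a,\,T_\infty\otimes U/\infty),&
M_{31}&=\Hom(T_{a-1},\,T_\infty\otimes(U/\infty)^{\otimes2}),\\
M_{42}&=\Hom(T_a,\,\pi_*(T_o\otimes U/o)),&
M_{41}&=\Hom(T_{a-1},\,\pi_*(T_o\otimes(U/o)^{\otimes2})).
\end{align*}
The corresponding groups $\Ext^1$ vanish, since $T$ is a tilting object.

For $j=3,4$, the product of $g\in M_{j2}$ and $g'\in M_{21}$ is $\mu_j(g\otimes1_U)g'$, where
\begin{align*}
\mu_3&:(T_\infty\otimes U/\infty)\otimes U\to T_\infty\otimes(U/\infty)^{\otimes2},\\
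\mu_4&:\pi_*(T_o\otimes U/o)\otimes U\simeq\pi_*(T_o\otimes U/o\otimes U)\to\pi_*(T_o\otimes(U/o)^{\otimes2})
\end{align*}
give the action of $e_aC_Ze_{a-1}=U$. These maps are induced by the projections $U\to U/\infty$ and $U\to U/o$.

As $h$ is large, $\Ext^1(T_{a-1},T_a)$ and $\Ext^1(T_{a-1},T_a\otimes\sgn)$ vanish. So the sequence $0\to Ky\to U\to U/\infty\to0$ gives an exact sequence \eqref{sequence} with
\[H:=\Hom(T_{a-1},T_a\otimes Ky),\qquad Q:=\Hom(T_{a-1},T_a\otimes U/\infty).\]
As a sequence of right $\Gamma_1$-modules, it is the image under the equivalence $\RHom(T_{a-1},-)$ of a direct sum of twists of \eqref{AR} by line bundles. Hence it does not split. We now check the three conditions.

(i) The sheaves $T_a\otimes U/\infty$ and $T_\infty\otimes U/\infty$ are tilting bundles with endomorphism algebras $\Gamma_2$ and $\Gamma_3$. Thus $Q$ and $M_{32}$ are tilting bimodules. The Serre functor $-\otimes\sgn\,[1]$ sends $T_a\otimes U/\infty$ to $T_a\otimes Ky\,[1]$. Equivalences commute with Serre functors, so $Q\Lotimes_{\Gamma_1}D\Gamma_1\simeq H[1]$ in $\Db(\mod\Gamma_1)$, compatibly with the left action of $\Gamma_2$. Both sides have cohomology in a single degree, so they are isomorphic in the derived category of bimodules.

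(ii) The map $\mu_3$ vanishes on $(T_\infty\otimes U/\infty)\otimes Ky$ and induces an isomorphism on the quotient. Apply Lemma \ref{composition} with $V=U/\infty$.

(iii) The composition $Ky\to U\to U/o$ is an isomorphism of $\langle\iota\rangle$-modules. So $\mu_4$ restricts to an isomorphism on $\pi_*(T_o\otimes U/o)\otimes Ky$. Apply Lemma \ref{composition} with $V=Ky$.

It remains to show that we can take $s=p$. Under the isomorphism $K_0(\Gamma_1)\simeq K_0(\coh\XX)$, the image of $-\Lotimes_{\Gamma_4}M_{41}$ is $\pi_*K_0(\coh\XX')$. For $F\in\coh\XX$ we have $\pi_*\pi^*F\simeq F\otimes K[G/\langle\iota\rangle]$. In characteristic $p$, the only simple $G$-modules are the trivial module and $\sgn$. Since $\iota$ fixes exactly one of the $p$ cosets, we get
\[[\pi_*\pi^*F]=\tfrac{p+1}2[F]+\tfrac{p-1}2[F\otimes\sgn].\]
Consequently
\[\tfrac{p+1}2[\pi_*\pi^*F]-\tfrac{p-1}2[\pi_*\pi^*(F\otimes\sgn)]=p[F].\]
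Thus $p$ annihilates the cokernel. By Theorem \ref{obstruction}, the algebra $\Lambda_p$ is confined to characteristic $p$.
\qed

\subsection{Proof of Theorem \ref{main2} and Corollary \ref{stable}}

Let $\Delta$ be a quiver of type $A_{2p+1}$ with symmetric orientation, and let $\Delta'$ be a quiver of type $A_p$. By \cite[Propositions 3.1 and 3.2]{HI}, the algebra $K\Delta$ is twisted $\frac p{p+1}$-CY and $K\Delta'$ is $\frac{p-1}{p+1}$-CY. For a fixed denominator, numerators add under tensor products \cite[Proposition 1.4]{HI}. Hence
\[\Xi:=\Lambda_p\otimes(K\Delta)^{\otimes i}\otimes(K\Delta')^{\otimes j}\]
is twisted $\frac m{p+1}$-CY with $m=3p-1+ip+j(p-1)$. By Proposition \ref{replicated}, the algebra $\Lambda:=\Xi^{(p-1)}$ is $n$-representation-finite for
\[n=m+p-1=4p-2+ip+j(p-1).\]

There is an idempotent $e$ with $e\Lambda e\simeq\Lambda_p$. Suppose that $\wt\Lambda$ is a lift of $\Lambda$ to $A$. To show that $p=0$ in $A$, we may again assume that $A$ is artinian. Then $e$ lifts to an idempotent $\wt e$, and $\wt e\wt\Lambda\wt e$ is a lift of $\Lambda_p$. So $p=0$ in $A$ by Theorem \ref{main1}.

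Finally, every integer which is at least $(p-1)(p-2)$ has the form $ip+j(p-1)$ with $i,j\ge0$, and $4p-2+(p-1)(p-2)=p^2+p$. This proves Theorem \ref{main2}.
\qed

\medskip
We turn to Corollary \ref{stable}.

(a) Suppose that an algebra derived equivalent to $\Lambda$ lifts to an artinian local ring $A$. By Rickard's theorem \cite{R2}, each of its tilting complexes lifts too, and the endomorphism algebra of the lifted complex is a lift of the original endomorphism algebra. Thus $\Lambda$ lifts to $A$, and $p=0$ in $A$.

(b) The universal algebra is a lift of $\Lambda$ to the local ring of the scheme at the given point. So $p$ vanishes in this local ring, and hence on a neighbourhood.
\qed

\subsection{Proof of Proposition \ref{small n}}

Let $\Lambda$ be $n$-representation-finite with $n\le2$. Its projective dimension as a bimodule equals $\gl\Lambda\le n$ \cite{Ha}, so $\HH^3(\Lambda)=0$. The obstruction to extending a lift from $W_k(K)$ to $W_{k+1}(K)$ lies in this group. Hence $\Lambda$ has a lift $\wt\Lambda$ to $W(K)$. The minimal projective bimodule resolution of $\wt\Lambda$ reduces to that of $\Lambda$, so the generic fibre has global dimension at most $n$.

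Put $\nu_n:=\nu\circ[-n]$. By \cite[Theorem 3.1]{IO2}, an algebra of global dimension at most $n$ is $n$-representation-finite if and only if each indecomposable injective module is sent to a projective module by some power of $\nu_n$. The injective modules and the functor $\nu_n$ lift to $\wt\Lambda$ by means of the bimodule $\Hom_{W(K)}(\wt\Lambda,W(K))$. A perfect complex over $\wt\Lambda$ whose reduction is a projective module is itself a projective module, as one sees from a minimal representative. So the criterion passes from $\Lambda$ to the generic fibre.
\qed

\end{document}
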